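\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Vu}{\mathcal{V}}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\upsi}{\underline{\psi}}
\newcommand{\ubeta}{\underline{\beta}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Factorized perverse sheaves on $\sym(\CC)$, one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carnovale, Esposito and Rubio y Degrassi proved that bounding the multiplicities by $d$ and bounding the degree by $d$ give equivalent categories of factorized perverse sheaves on $\sym(\CC)$, for coefficients in a braided abelian category $\Vu$. We give a short proof by induction on the degree. One case of the operadic axiom turns out to be redundant, and what is left of the axioms in degree $n$ is a gluing problem on the complement of the small diagonal. The same description shows that for $d=1$ both categories are equivalent to $\Vu$.
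\end{abstract}

\maketitle

``\ldots\ pour monter peu \`a peu, comme par degr\'es \ldots'' (Descartes)

\section{Introduction}

A factorized perverse sheaf is a family of perverse sheaves on spaces of divisors which splits as an external tensor product wherever a divisor splits into separate clusters. Such families give a geometric model for representations of quantum groups, \cite{BFS}. On $\sym(\CC)=\coprod_n\sym^n(\CC)$, and with values in a braided abelian category $\Vu$, they form a category $\FP$ which Kapranov and Schechtman identified with that of connected graded bialgebras in $\Vu$, \cite{KS}.

\medskip

Carnovale, Esposito and Rubio y Degrassi considered in \cite{CER} two truncations of $\FP$. The category $\FP^{\leq d}$ lives on the divisors of degree at most $d$, and $\FP_{\leq d}$ lives on the divisors of any degree whose multiplicities are at most $d$. Our purpose is to give a simpler proof of their comparison theorem, \cite[Theorems A and 5.7]{CER}.

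\medskip

\noindent{\bf Theorem A.} For every $d\geq1$, the functor $\FP_{\leq d}\to\FP^{\leq d}$ that forgets the degrees above $d$ is an equivalence. For $d=1$ both categories are equivalent to $\Vu$ (Theorem \ref{thm:main}).

\medskip

The proof in \cite[\S5]{CER}, the only earlier one we know of, builds a quasi-inverse in all degrees at once. The sheaf is glued from products of components of degree at most $d$. The factorization isomorphisms require a second gluing, after which their three axioms are verified. Further gluings and verifications produce the functor on morphisms and compare the two composites with the identity.

We add one degree at a time instead, and deduce Theorem A from the following statement.

\medskip

\noindent{\bf Theorem A$'$.} A factorized perverse sheaf $\FF$ given in degrees less than $n$ determines a perverse sheaf $L_n\FF$ on the divisors of degree $n$ that are not supported at a single point. Extending $\FF$ to degree $n$ is the same as extending the perverse sheaf $L_n\FF$ across the divisors that are (Theorem \ref{thm:step}).

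\medskip

If the multiplicities are bounded by $d<n$, no divisor of degree $n$ is supported at a single point, so there is nothing to choose. The saving comes from gluing $L_n\FF$ out of \emph{all} components of degree less than $n$, including those above $d$. The identifications of the glued sheaf with its local pieces are then the factorization isomorphisms themselves, so these need no separate construction. The only condition that is not part of the gluing problem is compatibility with moving a whole configuration into a smaller square, and Lemma \ref{lem:unary} shows that it is automatic.

\medskip

Induction on the degree, with factorization supplying the sheaf away from the small diagonal, is a known method. It is used by Gaitsgory \cite{Ga} to describe factorization algebras attached to quantum groups, and by Cliff \cite[\S4]{Cl} to glue weak factorization spaces. In those settings there are no little squares and no monodromy axiom. Our open sets and transition maps are those of \cite[Lemma 5.2]{CER}, with the bound $d$ on the degrees of the clusters replaced by $n-1$. The proof of Lemma \ref{lem:unary} first reproves \cite[Proposition 4.8]{CER} by the same idea, and then reverses a computation from the proof of \cite[Lemma 5.5]{CER}. No result of \cite{CER} is assumed.

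\medskip

Section 2 fixes notation and states the two standard facts about sheaves on which the proof rests. Section 3 recalls the axioms and removes their redundant parts, and Section 4 proves Theorems A$'$ and A. Section 5, which is not needed for Theorem A, recovers the other two theorems of \cite{CER}. A table of symbols precedes the references.

\section{Preliminaries}

Throughout, $\Vu$ is a $k$-linear abelian braided monoidal category with exact tensor product and unit $\one$. Sheaves take values in $\Vu$, in the sense of \cite[\S1.4]{KS}. For a stratified space $Z$ we write $D^b_c(Z)$ for the constructible derived category and $\Perv(Z)$ for the perverse sheaves, both relative to the given stratification.

\subsection{Little squares and divisors}

As in \cite{CER}, we replace $\CC$ by the homeomorphic open square $U=(0,1)^2$. An element of $E_2(r)$ is an $r$-tuple $\varphi$ of maps $\varphi_i\colon U\to U$ of the form $z\mapsto az+b$, with $a>0$, whose images have pairwise disjoint closures. We call these images the \emph{squares} of $\varphi$; they determine $\varphi$ up to renumbering. We call $r$ the \emph{arity}. For $\upsi=(\psi_1,\ldots,\psi_r)$ with $\psi_i\in E_2(m_i)$, composition of maps defines $\varphi\circ\upsi\in E_2(\sum m_i)$. The space $E_2(0)$ is a point $\emptyset$, and $E_2(1)$ is convex in the coordinates $(a,b)$.

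Fix $d\in\NN_{\geq1}\cup\{\infty\}$. Let $X_n=\sym^n_{\leq d}(U)$ be the space of effective divisors of degree $n$ on $U$ with multiplicities at most $d$, stratified by multiplicities. For $\alpha\in\NN^r$ put $|\alpha|=\sum\alpha_i$ and $X_\alpha=\prod X_{\alpha_i}$. Each $\varphi\in E_2(r)$ gives an open embedding
\[
a_\varphi\colon X_\alpha\longrightarrow X_{|\alpha|},\qquad (D_1,\ldots,D_r)\longmapsto\textstyle\sum\varphi_i(D_i),
\]
and $a_{\varphi\circ\upsi}=a_\varphi\circ a_{\upsi}$, where $a_{\upsi}=\prod a_{\psi_i}$. The product strata of $X_\alpha$ are the connected components of the preimages of the strata of $X_{|\alpha|}$. Thus $a_\varphi$ identifies perverse sheaves on $X_\alpha$ with perverse sheaves on its image.

\subsection{Tensor products}

We use Deligne's description of the braided structure, \cite[\S3.2]{KS}. Each $\varphi\in E_2(r)$ gives an $r$-fold external tensor product $\boxtimes_\varphi$, which preserves perversity. Here $\boxtimes_{\id}$ is the identity and $\boxtimes_\emptyset=\one$. Each path $\gamma$ in $E_2(r)$ gives a natural isomorphism $R_\gamma\colon\boxtimes_{\gamma(0)}\to\boxtimes_{\gamma(1)}$, which depends only on the homotopy class of $\gamma$ and respects concatenation. Both $\boxtimes$ and $R$ are compatible with pull-back, renumbering and operadic composition. The resulting coherent identifications, such as $\boxtimes_{\varphi\circ\upsi}=\boxtimes_\varphi(\boxtimes_{\psi_i})_i$, are written as equalities.

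\subsection{Monodromy and gluing}

We need the following two facts.
\begin{enumerate}
\item[(S1)] Perverse sheaves on the open subsets of a stratified space form a stack: objects and morphisms glue uniquely along open covers, \cite[Corollaire 2.1.23]{BBD}.
\item[(S2)] If $Z\times\RR^l$ is stratified by the products of the strata of $Z$ with $\RR^l$, then pull-back along the projection is an equivalence $\pi^*\colon D^b_c(Z)\to D^b_c(Z\times\RR^l)$, \cite[Lemma 4.1]{Tr}.
\end{enumerate}
These references treat ordinary coefficients. Exactly as in \cite{CER}, we take both facts as part of the formalism of $\Vu$-valued sheaves; (S2) is already needed to define the categories in Theorem A.

\medskip

Let $h\colon Z\times[0,1]\to Z'$ be a stratified homotopy, prolonged constantly to $Z\times\RR$, and let $K\in D^b_c(Z')$. By (S2) there is a trivialization $h^*K\simeq\pi^*K'$, which gives the \emph{monodromy}
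\[
M_h\colon h_0^*K\simeq K'\simeq h_1^*K.
\]
Since $\pi^*$ is fully faithful, $M_h$ is independent of the trivialization and natural in $K$. It respects concatenation and, by (S2) for $l=2$, it is invariant under homotopies with fixed ends. Trivializations can be pulled back and tensored, so $M_h$ is compatible with composing $h$ on either side with a fixed stratified map, and with each $\boxtimes_\varphi$. For a path $\gamma$ in $E_2(r)$ we write $M_\gamma$ for the monodromy of $h_t=a_{\gamma(t)}$.

\medskip

We will apply (S1) in its usual form for a basis of open sets. Let $(V_c)$ be an open cover of $Z$ indexed by a poset, such that
\begin{equation}\label{eq:basis}
V_c\cap V_{c'}=\bigcup_{e\leq c,\ e\leq c'}V_e\qquad\text{for all }c,c'.
\end{equation}
A \emph{gluing datum} is a family $A_c\in\Perv(V_c)$ with isomorphisms $\rho_{ce}\colon A_e\to A_c|_{V_e}$ for $e\leq c$, such that $\rho_{ce}\circ\rho_{ee'}=\rho_{ce'}$ on $V_{e'}$ for $e'\leq e\leq c$. A morphism of gluing data is a family of morphisms commuting with the $\rho_{ce}$.

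\begin{lem}\label{lem:glue}
Restriction is an equivalence from $\Perv(Z)$ to the category of gluing data.
\end{lem}

\begin{proof}
For $e\leq c,c'$, the isomorphism $\rho_{ce}\circ\rho_{c'e}^{-1}$ restricts to the corresponding one for any $e'\leq e$. By \eqref{eq:basis} these isomorphisms agree on overlaps, and so they glue to an isomorphism $A_{c'}\to A_c$ on $V_c\cap V_{c'}$. A triple intersection is covered by the $V_e$ with $e$ below all three indices, and on such a $V_e$ the cocycle identity holds by cancellation. A family of morphisms commutes with the glued isomorphisms if and only if it commutes with the $\rho_{ce}$. Thus gluing data are the descent data for the cover, and (S1) applies.
\end{proof}

\section{Factorized sheaves}

We recall \cite[Definitions 4.1 and 4.4]{CER}, written one connected component at a time and with both bounds allowed at once. In a pair $(\varphi,\alpha)\in E_2(r)\times\NN^r$ we call $\alpha_i$ the \emph{weight} of the $i$-th square and $|\alpha|$ the \emph{degree}. We abbreviate $(\FF_{\alpha_1},\ldots,\FF_{\alpha_r})$ to $\FF_\alpha$, and similarly for morphisms.

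\begin{defn}\label{def:FP}
Let $N\in\NN\cup\{\infty\}$. An object of $\FP_{\leq d}^{\leq N}$ consists of sheaves $\FF_n\in\Perv(X_n)$ for the integers $0\leq n\leq N$, and isomorphisms
\[
\mu_{\varphi,\alpha}\colon\boxtimes_\varphi\FF_\alpha\longrightarrow a_\varphi^*\FF_{|\alpha|}
\]
for all pairs $(\varphi,\alpha)$ of degree at most $N$, subject to three conditions.
\begin{enumerate}
\item[(F1)] If $\gamma$ is a path in $E_2(1)$ from $\varphi$ to $\id$, then $M_\gamma\circ\mu_{\varphi,n}=R_\gamma$.
\item[(F2)] If $(\varphi,\alpha)$ has arity $r$ and $(\psi_i,\beta_i)$ has degree $\alpha_i$ for $i=1,\ldots,r$, then
\[
\mu_{\varphi\circ\upsi,\ubeta}=a_{\upsi}^*\mu_{\varphi,\alpha}\circ\boxtimes_\varphi(\mu_{\psi_i,\beta_i})_i,
\]
where $\ubeta$ is the concatenation of the $\beta_i$.
\item[(F3)] The $\mu_{\varphi,\alpha}$ are equivariant under simultaneous renumbering of squares and weights.
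\end{enumerate}
A morphism $(\FF,\mu)\to(\GG,\nu)$ is a family of morphisms $f_n\colon\FF_n\to\GG_n$ such that
\begin{enumerate}
\item[(F4)] $\nu_{\varphi,\alpha}\circ\boxtimes_\varphi f_\alpha=a_\varphi^*f_{|\alpha|}\circ\mu_{\varphi,\alpha}$ for all $(\varphi,\alpha)$.
\end{enumerate}
\end{defn}

We identify $\FF_0$ with $\one$ by means of $\mu_\emptyset$. Then (F4) in arity zero says that $f_0=\id$. Since $X_n=\sym^n(U)$ for $n\leq d$, the categories of the Introduction are
\[
\FP^{\leq d}=\FP^{\leq d}_{\leq d},\qquad\FP_{\leq d}=\FP^{\leq\infty}_{\leq d},\qquad\FP=\FP^{\leq\infty}_{\leq\infty}.
\]
Restriction of sheaves defines functors lowering $N$ or $d$. For $d=0$ both truncations live on a point and coincide by definition.

\subsection{Squares of weight zero}

\begin{lem}\label{lem:zero}
Up to an equivalence compatible with restriction, Definition \ref{def:FP} is unchanged if we keep only positive degrees, arities and weights, both in the data and in the conditions.
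\end{lem}

\begin{proof}
Let $(\varphi^+,\alpha^+)$ be obtained from $(\varphi,\alpha)$ by erasing the squares of weight zero. Then $\varphi^+=\varphi\circ\upsi$, where each $\psi_i$ is $\id$ or $\emptyset$. This identifies $X_{\alpha^+}$ with $X_\alpha$, and $\boxtimes_{\varphi^+}\FF_{\alpha^+}$ with $\boxtimes_\varphi\FF_\alpha$. By (F1) we have $\mu_{\id,n}=\id$, so (F2) gives
\[
\mu_{\varphi,\alpha}=\mu_{\varphi^+,\alpha^+}.
\]
Conversely, given the positive data, put $\FF_0=\one$, $\mu_\emptyset=\id$ and $f_0=\id$, and define the remaining $\mu_{\varphi,\alpha}$ by this formula. Erasing commutes with composition and renumbering. Hence each instance of (F2)--(F4) in positive degree is the instance obtained by erasing all squares of weight zero. In degree zero every map in (F1)--(F4) is the identity of $\one$; for $R_\gamma$ and $M_\gamma$ this is because $\gamma\circ\emptyset$ is a constant path.
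\end{proof}

From here to the end of Section 4 we use this positive form of the definition. In particular, $\FP^{\leq0}_{\leq d}$ has one object and one morphism.

\subsection{Outer embeddings of arity one}

\begin{lem}\label{lem:unary}
Suppose that a family of isomorphisms $\mu_{\varphi,\alpha}$ satisfies {\rm(F1)}, and satisfies {\rm(F2)} for $r\geq2$. Then it satisfies {\rm(F2)} for $r=1$.
\end{lem}

\begin{proof}
We omit the weights from the notation. We first show that
\begin{equation}\label{eq:paths}
M_\gamma\circ\mu_{\gamma(0)}=\mu_{\gamma(1)}\circ R_\gamma\qquad\text{for every path $\gamma$ in $E_2(m)$.}
\end{equation}
If $m=1$, choose a path $\delta$ from $\gamma(1)$ to $\id$. By (F1), composing either side of \eqref{eq:paths} with $M_\delta$ gives $R_\delta\circ R_\gamma$.

Let $m\geq2$. The squares of any $\varphi\in E_2(m)$ have disjoint closures. Dilate each of them slightly about its centre, and push it back into $U$ if it sticks out. This gives $\theta\in E_2(m)$ whose squares contain the corresponding squares of every embedding close enough to $\varphi$. Since \eqref{eq:paths} is stable under concatenation, we may subdivide $\gamma$ and assume that $\gamma=\theta\circ(\gamma_1,\ldots,\gamma_m)$, with $\theta$ fixed and each $\gamma_i$ a path in $E_2(1)$.

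Put $h_t=\prod a_{\gamma_i(t)}$. The monodromy $M_h$ equals $\boxtimes_\theta(M_{\gamma_i})_i$ on the source of $\mu_\theta$, and $M_\gamma$ on its target. Therefore
\begin{align*}
M_\gamma\circ\mu_{\gamma(0)}
&=M_\gamma\circ h_0^*\mu_\theta\circ\boxtimes_\theta(\mu_{\gamma_i(0)})_i&&\text{by (F2) for $\theta$}\\
&=h_1^*\mu_\theta\circ\boxtimes_\theta(M_{\gamma_i}\circ\mu_{\gamma_i(0)})_i&&\text{by naturality of $M_h$}\\
&=h_1^*\mu_\theta\circ\boxtimes_\theta(\mu_{\gamma_i(1)}\circ R_{\gamma_i})_i&&\text{by the case $m=1$}\\
&=\mu_{\gamma(1)}\circ R_\gamma&&\text{by (F2) for $\theta$.}
\end{align*}
This proves \eqref{eq:paths}.

Now let $\varphi\in E_2(1)$ and $\psi\in E_2(m)$, and let $\gamma$ be a path from $\varphi$ to $\id$. Then $\gamma\circ\psi$ is a path from $\varphi\circ\psi$ to $\psi$, and $M_{\gamma\circ\psi}=a_\psi^*M_\gamma$. Applying in turn (F1), naturality of $R_\gamma$ with respect to $\mu_\psi$, and \eqref{eq:paths}, we obtain
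\[
M_{\gamma\circ\psi}\circ a_\psi^*\mu_\varphi\circ\boxtimes_\varphi\mu_\psi
=a_\psi^*R_\gamma\circ\boxtimes_\varphi\mu_\psi
=\mu_\psi\circ R_{\gamma\circ\psi}
=M_{\gamma\circ\psi}\circ\mu_{\varphi\circ\psi}.
\]
Cancelling $M_{\gamma\circ\psi}$ gives (F2).
\end{proof}

\section{The equivalence of the two truncations}

Fix $n\geq1$, and let $X_n^\circ\subseteq X_n$ be the open set of divisors whose support has at least two points.

A \emph{chart} is a pair $c=(\varphi,\alpha)$ of degree $n$ and arity at least two, with positive weights, taken up to renumbering. Put $V_c=a_\varphi(X_\alpha)\subseteq X_n^\circ$. This is the set of divisors in $X_n$ that have degree $\alpha_i$ on the $i$-th square for all $i$. We write $e\leq c$ if
\begin{equation}\label{eq:refine}
e=(\varphi\circ\upsi,\ubeta)\qquad\text{with }|\beta_i|=\alpha_i,
\end{equation}
that is, if every square of $e$ lies in a square of $c$ and the weights add up. The pairs $(\psi_i,\beta_i)$ are then unique up to renumbering, and $V_e\subseteq V_c$.

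The $V_c$ cover $X_n^\circ$ and satisfy \eqref{eq:basis}. Indeed, let $D=\sum m_j[z_j]\in X_n^\circ$, with the $z_j$ distinct. Small squares centred at the $z_j$, with weights $m_j$, form a chart $e$ with $D\in V_e$. If $D\in V_c\cap V_{c'}$, then $e\leq c$ and $e\leq c'$ as soon as these squares are small enough.

\begin{thm}\label{thm:step}
There is a functor $L_n\colon\FP_{\leq d}^{\leq n-1}\to\Perv(X_n^\circ)$ such that $\FP_{\leq d}^{\leq n}$ is isomorphic to the category of triples
\[
\FF\in\FP_{\leq d}^{\leq n-1},\qquad\FF_n\in\Perv(X_n),\qquad\iota\colon L_n\FF\xrightarrow{\ \sim\ }\FF_n|_{X_n^\circ}.
\]
A morphism $(\FF,\FF_n,\iota)\to(\GG,\GG_n,\kappa)$ is a pair of morphisms $(f,f_n)$ with $\kappa\circ L_nf=f_n|_{X_n^\circ}\circ\iota$. Under this isomorphism, restriction to degrees less than $n$ sends a triple to $\FF$.
\end{thm}

\begin{proof}
Let $(\FF,\mu)\in\FP_{\leq d}^{\leq n-1}$. Every weight of a chart $c=(\varphi,\alpha)$ is less than $n$. So, identifying $V_c$ with $X_\alpha$, we can put
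\[
A_c=\boxtimes_\varphi\FF_\alpha,\qquad\rho_{ce}=\boxtimes_\varphi(\mu_{\psi_i,\beta_i})_i\colon A_e\longrightarrow A_c|_{V_e},
\]
for $e\leq c$ as in \eqref{eq:refine}. By equivariance of $\boxtimes$ and (F3), these do not depend on the numberings. For $e'\leq e\leq c$, write (F2) for the squares of $e$ and $e'$ inside each square of $c$, and apply $\boxtimes_\varphi$. The result is $\rho_{ce'}=\rho_{ce}\circ\rho_{ee'}$. Thus $(A_c,\rho_{ce})$ is a gluing datum. By (F4), a morphism $f$ induces the morphism of gluing data $f_c=\boxtimes_\varphi f_\alpha$. Lemma \ref{lem:glue} now defines $L_n$.

An extension of $(\FF,\mu)$ to degree $n$ consists of a sheaf $\FF_n$ and of the $\mu_{\varphi,\alpha}$ of degree $n$. Those of arity one are prescribed by (F1), namely $\mu_{\varphi,n}=M_\gamma^{-1}\circ R_\gamma$, and (F3) imposes nothing on them. Those of arity at least two, subject to (F3), amount to one isomorphism $\mu_c\colon A_c\to\FF_n|_{V_c}$ for each chart. In degree $n$ and for $r\geq2$, condition (F2) reads
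\[
\mu_e=\mu_c|_{V_e}\circ\rho_{ce}\qquad\text{for all }e\leq c.
\]
By Lemma \ref{lem:unary} there is no further condition. Hence the choice of the $\mu_{\varphi,\alpha}$ of degree $n$ is precisely the choice of an isomorphism of gluing data or, by Lemma \ref{lem:glue}, of an isomorphism $\iota\colon L_n\FF\to\FF_n|_{X_n^\circ}$.

Finally, consider (F4) in degree $n$. In arity one it holds for every $f_n$, because $M_\gamma^{-1}\circ R_\gamma$ is natural. In arity at least two it says that $\nu_c\circ f_c=f_n|_{V_c}\circ\mu_c$ for all $c$, which is the condition $\kappa\circ L_nf=f_n|_{X_n^\circ}\circ\iota$.
\end{proof}

\begin{thm}\label{thm:main}
For every integer $d\geq1$, the restriction functor $\FP_{\leq d}\to\FP^{\leq d}$ is an equivalence. Moreover, $\FP_{\leq1}\simeq\FP^{\leq1}\simeq\Vu$.
\end{thm}

\begin{proof}
For $n>d$ we have $X_n^\circ=X_n$. By Theorem \ref{thm:step}, every object $\FF$ of $\FP_{\leq d}^{\leq n-1}$ then extends to degree $n$, as the triple $(\FF,L_n\FF,\id)$. Given two triples $(\FF,\FF_n,\iota)$ and $(\GG,\GG_n,\kappa)$, every morphism $f\colon\FF\to\GG$ has exactly one extension, namely $f_n=\kappa\circ L_nf\circ\iota^{-1}$.

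Apply this for $n=d+1,d+2,\ldots$ in turn. No step alters the lower degrees, and each instance of (F1)--(F4) involves only finitely many degrees. Hence $\FP_{\leq d}\to\FP^{\leq d}$ is surjective on objects and fully faithful.

For $n=1$ the set $X_1^\circ$ is empty, so Theorem \ref{thm:step} identifies $\FP^{\leq1}$ with $\Perv(U)$. Since $U\cong\RR^2$ has a single stratum, (S2) shows that sending an object of $\Vu$ to the corresponding constant sheaf in cohomological degree $-1$ is an equivalence $\Vu\to\Perv(U)$.
\end{proof}

\section{Extension functors and inverse limits}

For completeness we recover \cite[Theorems B and C]{CER}. The constructions are the ones given there, with shorter verifications.

Let $1\leq d\leq d'\leq\infty$. Write $j$ for any of the inclusions $\sym^n_{\leq d}(U)\to\sym^n_{\leq d'}(U)$ or their products, and $j_\bullet$ for one of ${}^pj_!$, ${}^pj_*$, $j_{!*}$. We use the following standard properties, with the same convention on coefficients as for (S1) and (S2). The functor $j_\bullet$ is fully faithful, satisfies $j^*j_\bullet=\id$, and commutes with restriction to open subsets and with external tensor products; also ${}^pj_!$ is left adjoint to $j^*$. See \cite[\S\S1.4, 4.2]{BBD}.

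\begin{prop}
Each $j_\bullet$ induces a functor $\FP_{\leq d}\to\FP_{\leq d'}$. The one induced by ${}^pj_!$ is left adjoint to restriction.
\end{prop}

\begin{proof}
The sheaves $\boxtimes_\varphi(j_\bullet\FF_{\alpha_i})_i$ and $a_\varphi^*j_\bullet\FF_{|\alpha|}$ lie in the essential image of $j_\bullet$, on which $j^*$ is fully faithful. Thus each $\mu_{\varphi,\alpha}$ extends uniquely to an isomorphism between them. Conditions (F1)--(F4) are equalities of morphisms in this essential image, so they hold because they hold after restriction.

For a family of morphisms ${}^pj_!\FF_n\to\GG_n$, the source of the two sides of (F4) is in the essential image of ${}^pj_!$. By adjunction, (F4) holds if and only if it holds after restriction. So the adjunction bijection for perverse sheaves restricts to one for factorized sheaves.
\end{proof}

An object of the inverse limit of a tower of categories is a sequence $(E_d)$ together with isomorphisms from the restriction of $E_{d+1}$ to $E_d$. A morphism is a sequence of morphisms compatible with these isomorphisms.

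\begin{prop}
The restriction functors $\FP\to\varprojlim_d\FP_{\leq d}\to\varprojlim_d\FP^{\leq d}$ are equivalences.
\end{prop}

\begin{proof}
The second functor is a limit of equivalences by Theorem \ref{thm:main}, so it suffices to treat the composite. This identifies $\FP$ with the full subcategory of sequences whose transition isomorphisms are identities. Every sequence is isomorphic to one of these: for $d=0,1,\ldots$ in turn, replace the part of $E_{d+1}$ of degree at most $d$ by $E_d$, and transport $\mu$ along the given isomorphism. Conditions (F1)--(F3) are preserved by naturality.
\end{proof}

\bigskip

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
Symbol & Meaning & Defined in\\
\hline
$X_n$, $X_\alpha$ & divisors with multiplicities $\leq d$, and products & \S2.1\\
$a_\varphi$ & open embedding $X_\alpha\to X_{|\alpha|}$ & \S2.1\\
$\boxtimes_\varphi$, $R_\gamma$ & external tensor product and braiding & \S2.2\\
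$M_h$, $M_\gamma$ & monodromy & \S2.3\\
$\FP^{\leq N}_{\leq d}$ & degrees $\leq N$, multiplicities $\leq d$ & Definition \ref{def:FP}\\
$X_n^\circ$, $V_c$ & complement of the small diagonal, and its charts & \S4\\
$L_n$ & sheaf glued from the lower degrees & Theorem \ref{thm:step}
\end{tabular}
\end{center}

\begin{thebibliography}{9}

\bibitem{BBD} A. A. Be\u{\i}linson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100, Soc. Math. France, 1982, 5--171.

\bibitem{BFS} R. Bezrukavnikov, M. Finkelberg, V. Schechtman, Factorizable Sheaves and Quantum Groups, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem{CER} G. Carnovale, F. Esposito, L. Rubio y Degrassi, Truncated factorized perverse sheaves on $\sym(\CC)$, arXiv:2502.21213.

\bibitem{Cl} E. Cliff, Universal factorization spaces and algebras, arXiv:1608.08122.

\bibitem{Ga} D. Gaitsgory, On factorization algebras arising in the quantum geometric Langlands theory, arXiv:1909.09775.

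\bibitem{KS} M. Kapranov, V. Schechtman, Shuffle algebras and perverse sheaves, Pure Appl. Math. Q. 16 (2020), no. 3, 573--657.

\bibitem{Tr} D. Treumann, Exit paths and constructible stacks, Compos. Math. 145 (2009), no. 6, 1504--1532.

\end{thebibliography}
\end{document}
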